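\documentclass[12pt, reqno]{amsart}
\usepackage{fullpage, amsthm, amssymb, amsfonts, hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\f}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Small $\f{sl}_2$-subalgebras and \\ discriminants of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We give an elementary proof of the following result of Willenbring
and Zuckerman. All Lie algebras and modules are complex.

\begin{thm*}[see \cite{WZ}]
Suppose that $\f g$ is a semisimple Lie algebra with no simple factor
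of type $A_1$, and that $\f k \subseteq \f g$ is a subalgebra
isomorphic to $\f{sl}_2$. There is a positive integer $b(\f k,\f g)$
with this property: each finite dimensional irreducible $\f g$-module
has an irreducible $\f k$-submodule of dimension less than
$b(\f k,\f g)$.
\end{thm*}

The difficulty is to show that, for each fundamental weight $\omega$,
some irreducible module $L(m\omega)$ with $m>0$ has a nonzero
$\f k$-invariant. We write one down. Under $\f k$, a vector of
$L(\omega)$ is a list of binary forms, and our invariant is the
\emph{discriminant of their product}. It does not vanish on the orbit
of the highest weight vector because a count of degrees shows that, at
the generic point of this orbit, the forms are irreducible.

Section \ref{sec_inv} recalls the discriminant. Section \ref{sec_rep}
contains the count of degrees (Lemma \ref{lemma_irred}) and the
construction of the invariant (Proposition \ref{prop_inv}). Section
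\ref{sec_proof} deduces the theorem by multiplying by invariants. That
last step is the one used in \cite{WZ}, where the underlying idea is
attributed to Howe. Section \ref{sec_ex} gives examples.

Earlier proofs find the invariants indirectly. The proof in \cite{WZ}
uses the factoriality of the coordinate ring of a simply connected
semisimple group, general theorems on rational invariants and generic
orbits, the coordinate ring of the highest weight orbit, and tables of
maximal parabolic subalgebras. It treats type $A_2$ separately, by the
Cartan--Helgason theorem. A second route, which goes back to
Berenstein and Sjamaar \cite{BS}, is geometric invariant theory on the
flag variety. It is carried out by Sepp\"anen and Tsanov \cite{ST} for
principal $\f k$, and by Tsanov and Staneva \cite[\S 2.2]{TS} for all
$\f k$. It rests on the Hilbert--Mumford criterion, a formula for the
codimension of the unstable locus, and Weyl group computations made
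type by type. For $\f g=\f{sl}_n$, Lhou and Willenbring \cite{LW} show
that a constituent of dimension at most $n$ always occurs, using the
Cartan--Helgason theorem, Pieri rules and computed tables.

The proof below needs only basic highest weight theory and unique
factorization of polynomials. It uses no classification, either of
$\f g$ or of $\f k$, and it gives an explicit value of $b(\f k,\f g)$
(Remark \ref{rem_bound}).

\section{Invariant theory of binary forms.}\label{sec_inv}

Let $S^d \subset \bbC[x,y]$ be the space of forms of degree $d$. Every
finite dimensional $SL_2$-module is a direct sum of such spaces. For
$d \geq 2$, the discriminant of a form of degree $d$ is given by
\begin{equation}\label{eqn_disc}
 \disc \prod_{k=1}^d (a_k x + b_k y) = \prod_{k<l} (a_k b_l - a_l b_k)^2 .
\end{equation}
It is an $SL_2$-invariant homogeneous polynomial of degree $2d-2$ in
the coefficients of the form (see \cite[Chapter 12]{GKZ}).

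\begin{lemma}\label{lemma_disc}
Let $A$ be a polynomial ring over $\bbC$. Let
$F_1,\dots,F_s \in A[x,y]$ be irreducible, pairwise non-proportional
over $\bbC$, and homogeneous in $x,y$ of positive degrees whose sum is
at least $2$. Then $\disc(F_1\cdots F_s)$ is a nonzero element of $A$.
\end{lemma}

\begin{proof}
Let $E$ be the quotient field of $A$. By Gauss's lemma, the $F_k$
remain irreducible and pairwise non-associate in $E[x,y]$. Their
product is thus square-free over $E$. Since $E$ has characteristic
zero, it is also square-free over the algebraic closure of $E$. There
it splits into pairwise non-proportional linear factors, so the right
side of \eqref{eqn_disc} is nonzero.
\end{proof}

\section{Representation theory.}\label{sec_rep}

\subsection{Notation and standard facts.}
Let $G$ be the connected, simply connected algebraic group with Lie
algebra $\f g$. The inclusion of $\f k$ integrates to a homomorphism
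$SL_2 \to G$. Fix a triangular decomposition
$\f g = \f n^- \oplus \f h \oplus \f n^+$, with fundamental weights
$\omega_1,\dots,\omega_r$ and negative simple root vectors
$f_1,\dots,f_r$. Set $N = \exp \f n^-$. For a dominant integral weight
$\la$, let $L(\la)$ be the irreducible module of highest weight $\la$,
and let $v_\la$ be a highest weight vector. We use four textbook facts
(see \cite{Borel} and \cite[\S\S 18--21]{Hum}).
\begin{enumerate}
\item[(a)] The map $\exp : \f n^- \to N$ is an isomorphism of
varieties, so $A := \bbC[N]$ is a polynomial ring. The elements
$\exp(tf_j)$ generate $N$, because the $f_j$ generate $\f n^-$.
\item[(b)] The orbit $N v_\la$ spans $L(\la)$, because
$L(\la) = \mc U(\f n^-) v_\la$.
\item[(c)] We have $f_i^2 v_{\omega_i} = 0$, and
$f_j v_{\omega_i} = 0$ for $j \neq i$.
\item[(d)] The vector $v_\la \otimes v_\mu$ is a highest weight vector
of a copy of $L(\la+\mu)$ in $L(\la) \otimes L(\mu)$.
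\end{enumerate}
Let $G$ act on the integral domain $\bbC[G]$ by left translation, and
set
\[
 M(\la) := \{\, g \mapsto \varphi(g v_\la) \mid \varphi \in L(\la)^* \,\}
 \subseteq \bbC[G].
\]
From (b) and (d) respectively,
\begin{equation}\label{eqn_M}
 M(\la) \cong L(\la)^*
 \qquad\text{and}\qquad
 M(\la)\, M(\mu) \subseteq M(\la+\mu).
\end{equation}

\subsection{An irreducible binary form.}
Fix $i$ and write $v = v_{\omega_i}$. We regard elements of $A[x,y]$
as polynomial maps $N \to \bbC[x,y]$.

\begin{lemma}\label{lemma_irred}
Let $d \geq 1$, and let $p : L(\omega_i) \to S^d$ be a surjective
linear map. Then $F(n) := p(nv)$ is an irreducible element of
$A[x,y]$.
\end{lemma}

\begin{proof}
By (b), the forms $F(n)$, $n \in N$, span $S^d$. In particular, $F$ is
neither zero nor a unit.

For $0 \neq P \in A[x,y]$, let $\deg_j P \geq 0$ be the degree in $t$
of $P(n \exp(tf_j)) \in A[x,y][t]$. This ring is a domain, so
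$\deg_j PQ = \deg_j P + \deg_j Q$. By (c), $\exp(tf_j)v$ equals
$v + t f_i v$ if $j=i$, and equals $v$ otherwise. Hence
\[
 \deg_1 F + \dots + \deg_r F \leq 1 .
\]
Now suppose $F = PQ$. One of the factors, say $P$, must have
$\deg_j P = 0$ for every $j$. That is, $P(n\exp(tf_j)) = P(n)$ for all
$n$, $t$ and $j$. By (a), $P$ does not depend on $n$, so
$P \in \bbC[x,y]$. It divides every $F(n)$, and therefore every
element of their span $S^d$. A common divisor of $x^d$ and $y^d$ is
constant, so $P$ is a unit.
\end{proof}

\begin{rem*}
This argument is modelled on the classical proof that the determinant
is irreducible. The degrees $\deg_j$ are those that appear in
Zhelobenko's indicator systems \cite{Zh}, although no result about
those systems is needed here.
\end{rem*}

\subsection{The invariant.}

\begin{prop}\label{prop_inv}
If $\dim L(\omega_i) \geq 3$, then for some integer $m_i \geq 1$ the
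space $M(m_i\omega_i)$ contains a nonzero $SL_2$-invariant $\delta_i$.
\end{prop}

\begin{proof}
Choose an isomorphism of $SL_2$-modules
\[
 (p_1,\dots,p_s) : L(\omega_i) \longrightarrow
 S^{d_1} \oplus \dots \oplus S^{d_s}.
\]
If some $d_k$ is $0$, take $m_i = 1$ and $\delta_i(g) = p_k(gv)$.
Otherwise all $d_k$ are positive, and $d := d_1 + \dots + d_s \geq 2$
because $\dim L(\omega_i) \geq 3$. Define
\[
 \delta_i(g) := \disc\bigl( p_1(gv) \cdots p_s(gv) \bigr).
\]
This function is $SL_2$-invariant, since the $p_k$ are equivariant and
the discriminant is invariant. It is a homogeneous polynomial of
degree $m_i := s(2d-2)$ in the coordinates of $gv$, so it lies in
$M(m_i\omega_i)$ by \eqref{eqn_M}.

The restriction of $\delta_i$ to $N$ is $\disc(F_1\cdots F_s)$, where
$F_k(n) = p_k(nv)$. Each $F_k$ is irreducible by Lemma
\ref{lemma_irred}. No two of the $p_k$ are proportional, so by (b) no
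two of the $F_k$ are. Lemma \ref{lemma_disc} now gives
$\delta_i \neq 0$.
\end{proof}

\section{A proof of the theorem of Willenbring--Zuckerman}\label{sec_proof}

\begin{proof}[Proof of the Theorem]
A nontrivial $\f g$-module of dimension at most $2$ would give a
surjection $\f g \to \f{sl}_2$, and hence a simple factor of type
$A_1$. So Proposition \ref{prop_inv} provides $m_i$ and $\delta_i$ for
every $i$. Let $\mc C$ be the finite set of weights
$\sum_i a_i\omega_i$ with integers $0 \leq a_i < m_i$, and put
\[
 b(\f k,\f g) := 1 + \max_{\mu \in \mc C} \dim L(\mu).
\]
Let $V$ be a finite dimensional irreducible $\f g$-module. Then
$V \cong M(\la)$, where $\la$ is the highest weight of $V^*$. Write
$\la = \mu + \sum_i q_i m_i \omega_i$ with $\mu \in \mc C$ and
integers $q_i \geq 0$. By \eqref{eqn_M}, multiplication by
$\delta_1^{q_1}\cdots\delta_r^{q_r}$ maps $M(\mu)$ to $M(\la)$. This
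map commutes with $\f k$ because the $\delta_i$ are invariant, and it
is injective because $\bbC[G]$ is a domain. Thus any irreducible
$\f k$-submodule $W$ of $M(\mu)$ embeds in $V$, and
$\dim W \leq \dim L(\mu) < b(\f k,\f g)$.
\end{proof}

The same proof gives slightly more than was stated.

\begin{rem}[An explicit bound]\label{rem_bound}
Let $h$ be the semisimple element of a standard basis of $\f k$, and
choose the triangular decomposition so that $h \in \f h$ is dominant.
The largest $d$ for which $S^d$ occurs in $L(\mu)$, or in its dual, is
then $\mu(h)$. Put $c_i = \omega_i(h)$, a non-negative integer. In the
proof above we get $\dim W \leq 1 + \sum_i (m_i-1)c_i$.

The construction of $\delta_i$ works unchanged with any subfamily of
the $p_k$ whose degrees are positive and have sum at least $2$. A
single summand $S^d$ with $d \geq 2$ gives $m_i = 2d-2 \leq 2c_i-2$.
Two summands $S^1$ give $m_i = 4$, and a trivial summand gives
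$m_i=1$. One of these choices is always available, and each has
$m_i - 1 \leq 3c_i$. Hence the theorem holds with
\[
 b(\f k,\f g) = 2 + 3\sum_{i=1}^r \omega_i(h)^2 .
\]
\end{rem}

\begin{rem}[The hypothesis]
The proof of Proposition \ref{prop_inv} fails only when
$L(\omega_i) \cong S^1$ as a $\f k$-module. So we may allow factors of
type $A_1$ to which $\f k$ projects trivially, in agreement with
\cite[\S 2.2]{TS}. If $\f k$ projects onto a factor of type $A_1$,
then the irreducible modules of that factor stay irreducible under
$\f k$, and no bound exists. Binary forms are special to $\f{sl}_2$,
and we do not treat the variant for larger semisimple $\f k$ that
follows the main theorem in \cite{WZ}.
\end{rem}

\section{Examples: $A_2$ and $G_2$}\label{sec_ex}

Let $\f g = \f{sl}_3$, the case that needs its own argument in
\cite{WZ}. For a root subalgebra $\f k$, both fundamental modules
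restrict to $S^1 \oplus S^0$, so $m_1=m_2=1$. For a principal $\f k$,
both restrict to $S^2$. In suitable coordinates the form of Lemma
\ref{lemma_irred} is then $x^2 + axy + cy^2$. Its discriminant is
$a^2-4c$, and $m_1=m_2=2$.

Let $\f g = G_2$ and let $\f k$ be principal. Here
$L(\omega_1) \cong S^6$ and $L(\omega_2) \cong S^2 \oplus S^{10}$. The
discriminants of the sextic and of the quadratic give nonzero
invariants in $L(10\omega_1)$ and $L(2\omega_2)$. This is consistent
with \cite[Table 1]{WZ}, where these spaces of invariants are found by
computer to have dimensions $2$ and $1$. The bound of Remark
\ref{rem_bound} is far from sharp in this case: the least value of
$b(\f k,\f g)$ is shown in \cite{WZ} to be $8$.

\end{document}
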